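# Incompleteness of Kleene Algebra with Recursion by Twisted Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleene algebra with a least fixpoint operator is a basic calculus for context-free grammars and recursive programs. Since equality of context-free languages is not recursively enumerable, the calculus must miss some valid equations. Leiß, who introduced it in 1991, asked whether it misses any natural one. We show that it cannot prove that every word $a^ib^jc^k$ satisfies $i\le j$, $j\le k$ or $k\le i$, a one-line inequality between linear grammars. The inequality stays unprovable in the presence of Kozen's axioms, the Greibach inequalities and uniqueness of solutions of guarded systems. We also construct a Kleene algebra that embeds in no Chomsky algebra, which answers a question of Ésik and Leiß. Both countermodels consist of sets of words with nonstandard exponents, in which recursion matches infinite exponents up to an automorphism.

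## 1 Introduction

Induction is the main tool for reasoning about loops and recursion. For loops it loses nothing: Kozen's axioms for Kleene algebra prove every valid equation between regular expressions [12]. Leiß [15] extended the calculus to recursion by adding a least fixpoint operator $\mu$, governed by Park's induction rule. He studied three theories $\mathsf{KAF}\subseteq\mathsf{KAR}\subseteq\mathsf{KAG}$, and Ésik and Leiß [7] later showed that axioms of this kind justify the Chomsky and Greibach normal forms.

No effective theory proves all valid equations between context-free grammars. The argument for this fact, however, only produces unprovable equations that encode computations. It says nothing about the equations that one meets when working with grammars.

**Contribution.** We settle two questions on the strength of these theories.

Leiß [15] asked whether some natural equation holds in all continuous models but goes beyond $\mathsf{KAG}$. Grathwohl, Henglein and Kozen [10] responded with an infinitary law, $\mu$-continuity. We give an ordinary finite equation. Writing $r\le s$ for $r+s=s$, it is

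$$a^*b^*c^*\;\le\;(\mu x.\,1+axb)\,b^*c^*\;+\;a^*(\mu x.\,1+bxc)\,c^*\;+\;a^*(\mu x.\,b^*+axc).\tag{C}$$

The three summands denote the words $a^ib^jc^k$ with $i\le j$, with $j\le k$ and with $k\le i$. Thus (C) says that $i>j>k>i$ is impossible. All languages involved are linear and bounded, and inclusion of bounded context-free languages is decidable [9].

Ésik and Leiß [7] asked whether every Kleene algebra embeds in an idempotent algebraically complete semiring. The answer is negative, even for the larger class of Chomsky algebras. The obstruction is the rule

$$ba=0,\quad 1+ayb\le y,\quad 1+azb\le z\quad\Longrightarrow\quad (a+b)^*\le a^*y+zb^*.\tag{T}$$

This rule does not mention $\mu$, yet it is provable with $\mu$ and unprovable in Kleene algebra.

**Methodology (and a toy example).** We let exponents range over a nonstandard model of addition. Besides the natural numbers it contains the infinite numbers $q\omega+n$, where $q>0$ is rational and $n$ is an integer. The map $\theta(q\omega+n)=2q\omega+n$ is an automorphism of this model and commutes with the successor.

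Consider the recursion $1+axb\le x$. Its expected solution consists of the words $a^gb^g$. The sets
$$y=\{a^{\theta(g)}b^{g}\},\qquad z=\{a^{g}b^{\theta(g)}\}$$
are solutions too. The word $a^\omega b^\omega$ belongs neither to $a^*y$ nor to $zb^*$, so (T) fails for them. What must be proved is that induction remains valid in the algebra generated by these sets.

**How the twist works.** To refute (C), the algebra must contain a *least* solution of every recursion, so competing solutions such as $y$ and $z$ are of no use. Instead we match $a$ with $b$ and $b$ with $c$ in the usual way, but $a$ with $c$ through $\theta$.

Draw the word $a^ib^jc^k$ as the point of a triangle with barycentric coordinates $(i:j:k)$. The summands of (C) are three halves of the triangle, bounded by its medians. They cover the triangle because the medians meet in one point. The twist moves the foot of one median and opens a hole. We show that induction only depends on the *order* of points along the boundary of the triangle, which the twist preserves.

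To sum up, we provide:

- an induction principle for sets of words with nonstandard exponents;
- a Chomsky algebra that satisfies Kozen's axioms, has unique solutions of guarded systems, and refutes (C);
- a Kleene algebra that refutes (T), and hence embeds in no Chomsky algebra.

**Synopsis.** § 2 recalls the algebras and theories under study. § 3 introduces nonstandard words and the induction principle. § 4 and § 5 construct the countermodels to (C) and (T). § 6 compares our results with the literature, and § 7 lists some open questions. Technical proofs are in the appendix.

## 2 Background

An *idempotent semiring* is a semiring with $x+x=x$, ordered by $x\le y$ iff $x+y=y$. A *polynomial* over it is a finite sum of monomials, each of which is a product of coefficients and unknowns in any order. A *system* is a tuple $F$ of $n$ polynomials in $n$ unknowns. A *solution* of $F$ is a tuple $X$ with $F(X)\le X$. A least solution always satisfies $F(X)=X$.

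### 2.1 Kleene Algebras and Chomsky Algebras

A *Kleene algebra* [12] is an idempotent semiring with an operation $^*$ such that
$$1+rr^*\le r^*,\qquad 1+r^*r\le r^*,\qquad rx\le x\Rightarrow r^*x\le x,\qquad xr\le x\Rightarrow xr^*\le x.$$
It is *$*$-continuous* if $xr^*y=\sup_n xr^ny$ for all $x,r,y$.

A *Chomsky algebra* [10] is an idempotent semiring in which every system has a least solution. By Bekić's theorem [2, 10], every Chomsky algebra interprets the terms
$$t::=x\mid 0\mid 1\mid t+t\mid t\,t\mid \mu x.\,t$$
so that *Park's axioms* hold:
$$t[\mu x.t/x]\le\mu x.\,t,\qquad\qquad t\le x\;\Rightarrow\;\mu x.\,t\le x.$$
In a Chomsky algebra, $r^*$ stands for $\mu x.\,1+rx$. An *embedding* of a Kleene algebra is an injective map preserving $0$, $1$, $+$, $\cdot$ and $^*$.

### 2.2 Theories of Recursion

The theory $\mathsf{KAF}$ consists of the axioms of idempotent semirings and Park's axioms. Its models are Chomsky algebras. The theory $\mathsf{KAR}$ [15] and the idempotent algebraically complete semirings [7] add the laws
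$$\mu x.(s+rx)=r^*s,\qquad \mu x.(s+xr)=sr^*\qquad(x\text{ not free in }r,s).$$
The theory $\mathsf{KAG}$ adds the *Greibach inequalities*, in which $x$ may be free in $r$ and $s$:
$$\mu x.\,s\,(\mu y.\,1+ry)\le\mu x.(s+xr),\qquad \mu x.\,(\mu y.\,1+yr)\,s\le\mu x.(s+rx).$$

**Definition 2.1 (Kleene–Chomsky algebra).** A *Kleene–Chomsky algebra* is a Chomsky algebra that is also a Kleene algebra.

**Lemma 2.2.** *Every Kleene–Chomsky algebra satisfies all the axioms above.*

*Proof.* In a Kleene algebra, the least solutions of $s+rx\le x$ and $s+xr\le x$ are $r^*s$ and $sr^*$. This gives the first two laws, and it shows that both inner fixpoints in the Greibach inequalities equal $r^*$.

Let $u$ be the value of $\mu x.(s+xr)$, and evaluate $r$ and $s$ at $x=u$. Then $s+ur\le u$, so $sr^*\le u$. Park's rule yields the first Greibach inequality. The second is symmetric. ∎

## 3 The Semiring of Nonstandard Words

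Let $\omega$ be a formal symbol. Inside the group $\mathbb Q\omega\oplus\mathbb Z$, consider the monoid
$$\mathbb G=\mathbb N\cup\{q\omega+n\mid q\in\mathbb Q_{>0},\ n\in\mathbb Z\}.$$
A sum of elements of $\mathbb G$ is zero only if all summands are zero.

**Definition 3.1 (Words).** A *word* is a vector $w\in\mathbb G^3$, to be read as $a^{w_1}b^{w_2}c^{w_3}$. Its *support* is $\{i\mid w_i\ne0\}$. The product $ww'$ is defined when every index in the support of $w$ is at most every index in the support of $w'$. In that case it equals $w+w'$.

This partial product is associative and has unit $0$. Hence the sets of words form an idempotent semiring under union and elementwise product, with unit $1=\{0\}$. The *letters* are $a=\{e_1\}$, $b=\{e_2\}$ and $c=\{e_3\}$, where the $e_i$ are the unit vectors. We also use the commutative sum
$$X\oplus Y=\{w+w'\mid w\in X,\ w'\in Y\}.$$

A word *lies on* $I\subseteq\{1,2,3\}$ if its support is contained in $I$, and a set lies on $I$ if all its words do. The *restriction* $X_I$ consists of the words of $X$ that lie on $I$. Restriction preserves unions, sums and products. Omitting braces in subscripts, we have
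$$XY=(X_1\oplus Y)\cup(X_{12}\oplus Y_{23})\cup(X\oplus Y_3).\tag{1}$$

**Definition 3.2 (Direction, ray, linear set).** A *direction* is a pair $\delta=(u,\tilde u)$ of vectors in $\mathbb Z^3$. For $g=q\omega+n\in\mathbb G$ we put
$$g\cdot\delta=q\omega\,\tilde u+n\,u.$$
A *ray* is a direction $\pi=(p,\tilde p)$ such that $p,\tilde p\in\mathbb N^3$ have the same support. It generates the monoid $R(\pi)=\{g\cdot\pi\mid g\in\mathbb G\}\subseteq\mathbb G^3$. A *linear set* is a set
$$\{v\}\oplus R(\pi_1)\oplus\dots\oplus R(\pi_r),$$
where $v\in\mathbb N^3$, $r\ge0$ and the $\pi_i$ are rays.

Thus single steps along a ray follow $p$, whereas infinite displacements follow $\tilde p$. For $g\neq0$, the word $g\cdot\pi$ has the support of $p$. So the restriction of a linear set to $I$ is empty if $v$ does not lie on $I$. Otherwise it is obtained by deleting the rays that do not lie on $I$.

**Example 3.3 (Twisted diagonals).** The sets $y$ and $z$ of the introduction are $R(\pi_y)$ and $R(\pi_z)$, where
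$$\pi_y=((1,1,0),(2,1,0)),\qquad \pi_z=((1,1,0),(1,2,0)).$$

Induction survives as long as the two components of the directions have the same combinatorics.

**Definition 3.4 (Coherence).** A *dependency* of vectors $u_1,\dots,u_k$ is a tuple $t\in\mathbb Q^k$ with $\sum_i t_iu_i=0$. Its *sign pattern* is $(\operatorname{sgn}t_i)_i\in\{-,0,+\}^k$. A list of directions $(u_i,\tilde u_i)$ is *coherent* if the dependencies of the $u_i$ and those of the $\tilde u_i$ realise the same sign patterns.

**Lemma 3.5 (Induction along a line).** *Let $X$ be a finite union of linear sets and let $\delta$ be a direction. Assume that, for each of these linear sets, the list formed by $\delta$ and its rays is coherent. Let $w\in X$ satisfy*
$$w+g\cdot\delta\in X\;\Longrightarrow\;w+(g+1)\cdot\delta\in X\qquad\text{for all }g\in\mathbb G.$$
*Then $w+g\cdot\delta\in X$ for all $g\in\mathbb G$.*

The proof is in Appendix A.1. It cuts the line into finitely many segments and uses coherence to pass from each segment to the next.

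## 4 Grammars as Twisted Linear Sets

A grammar pumps at most two blocks of a word at a time. Accordingly, we call $p\in\mathbb N^3$ a *period* if its support has at most two elements.

**Definition 4.1 (The algebra $\mathcal C$).** The *twist* of a period $p$ is
$$\tilde p=\begin{cases}(2p_1,0,p_3)&\text{if $p$ has support }\{1,3\},\\ p&\text{otherwise.}\end{cases}$$
We write $R(p)$ for $R((p,\tilde p))$. The family $\mathcal C$ consists of the finite unions of linear sets $\{v\}\oplus R(p_1)\oplus\dots\oplus R(p_r)$, where $v\in\mathbb N^3$ and the $p_i$ are periods.

The family $\mathcal C$ is closed under unions, sums and restrictions. By (1) it is an idempotent semiring, and it contains the three letters.

**Lemma 4.2 (The twist is coherent).** *For all periods $p_1,\dots,p_k$, the list of rays $(p_i,\tilde p_i)$ is coherent.*

The reason is that the twist preserves the sign of every determinant of three periods (Appendix A.2). Together with Lemma 3.5, this allows us to iterate any set that involves at most two letters.

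**Lemma 4.3 (Iteration).** *Let $P\in\mathcal C$ lie on a set $I$ with $|I|\le2$. There is a set $P^\circledast\in\mathcal C$ lying on $I$ such that, for all $X,Y\in\mathcal C$:*

1. *$0\in P^\circledast$ and $P\oplus P^\circledast\subseteq P^\circledast$;*
2. *if $P\oplus X\subseteq X$, then $P^\circledast\oplus X\subseteq X$;*
3. *if $0\notin P$ and $X\subseteq Y\cup(P\oplus X)$, then $X\subseteq P^\circledast\oplus Y$.*

**Solving recursions.** In a product of words, at most two factors involve more than one letter. This gives a closed formula for the star.

**Proposition 4.4 (Kleene star).** *The semiring $\mathcal C$ is a Kleene algebra, with*
$$A^*=A_1^\circledast\,(1\cup A)\,A_2^\circledast\,(1\cup A)\,A_3^\circledast.$$

General systems are solved first on single letters, then on two adjacent letters, and finally on all three. At each of the last two stages, the solutions already found make the system linear, and Lemma 4.3 applies.

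We call a system over $\mathcal C$ *guarded* if every monomial containing an unknown has a coefficient that does not contain the empty word $0$.

**Theorem 4.5 (Least and unique solutions).** *Every system $F$ over $\mathcal C$ has a least solution $S$ in $\mathcal C$. If $F$ is guarded, then every tuple $X$ over $\mathcal C$ with $X\subseteq F(X)$ satisfies $X\subseteq S$. In particular, $S$ is then the only fixpoint of $F$ in $\mathcal C$.*

The last three results are proved in Appendices A.3–A.5.

**Refuting the inequality.** By Theorem 4.5, the algebra $\mathcal C$ validates the context-free form of *Salomaa's rule* [17]: a system has only one fixpoint if each monomial containing an unknown also contains a letter.

**Theorem 4.6 (Incompleteness).** *The inequality* (C) *holds in every $*$-continuous Kleene–Chomsky algebra, in particular for languages and in all continuous models. It fails in the Kleene–Chomsky algebra $\mathcal C$. Hence it is not provable in $\mathsf{KAG}$, even with Kozen's axioms and Salomaa's rule.*

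*Proof.* Let $U,V,W$ be the values of the three $\mu$-terms in (C). Induction on $n\in\mathbb N$ gives
$$a^nb^n\le U,\qquad b^nc^n\le V,\qquad a^nb^*c^n\le W.$$
So every $a^ib^jc^k$ with $i,j,k\in\mathbb N$ is below the right-hand side of (C). Under $*$-continuity, the supremum of these elements is $a^*b^*c^*$.

By Proposition 4.4 and Theorem 4.5, $\mathcal C$ is a Kleene–Chomsky algebra. By Lemma 4.3 and its proof, we have $a^*=\mathbb Ge_1$, $b^*=\mathbb Ge_2$ and $c^*=\mathbb Ge_3$ in $\mathcal C$. The left-hand side of (C) is therefore $\mathbb G^3$.

The sets $R(1,1,0)$, $R(0,1,1)$ and $b^*\oplus R(1,0,1)$ solve the three recursions, so they contain $U$, $V$ and $W$ respectively. Write a word as $(q_1,q_2,q_3)\,\omega+m$ with $m\in\mathbb Z^3$. Words in the three summands of (C) then satisfy, respectively,
$$q_1\le q_2,\qquad q_2\le q_3,\qquad 2q_3\le q_1.$$
The word $a^{5\omega}b^{4\omega}c^{3\omega}$ satisfies none of these conditions, so (C) fails. The last claim follows from Lemma 2.2 and Theorem 4.5. ∎

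## 5 Kleene Algebras without Recursion

With two letters in place of three, the corresponding case distinction is provable. The proof needs a common lower bound of the two given solutions, which a least fixpoint provides.

**Proposition 5.1 (Two letters).** *The rule* (T) *holds in every Chomsky algebra.*

*Proof.* Let $w=\mu x.\,1+axb$. Then $w=1+awb$, $w\le y$ and $w\le z$. Put $t=a^*w+wb^*$, so that $1\le b^*\le t\le a^*y+zb^*$.

From $b^*=1+bb^*$ we obtain
$$at=aa^*w+aw+(awb)b^*\le t.$$
From $ba=0$ we obtain $ba^*=b$ and $bw=b$, whence $bt=b+bb^*\le t$. Thus $1+(a+b)t\le t$, and Park's rule gives $(a+b)^*\le t$. ∎

We now complete the toy example. An *axis ray* is a ray $(p,p)$ such that $p$ lies on a single index.

**Definition 5.2 (The algebra $\mathcal K$).** The family $\mathcal K$ consists of the finite unions of linear sets lying on $\{1,2\}$ in which all rays are axis rays, except for at most one occurrence of one of the rays $\pi_y,\pi_z$ of Example 3.3.

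**Theorem 5.3 (Non-embeddability).** *The family $\mathcal K$ is a Kleene algebra in which* (T) *fails. Hence it embeds in no Chomsky algebra, and in particular in no idempotent algebraically complete semiring.*

*Proof.* The family $\mathcal K$ is closed under unions and restrictions. For $X,Y\in\mathcal K$ we have $XY=(X_1\oplus Y)\cup(X\oplus Y_2)$. Since $X_1$ and $Y_2$ use only axis rays, $\mathcal K$ is closed under products.

A list consisting of axis rays and $\pi_y$ is coherent, because doubling the first coordinate maps each $p$ in the list to a positive multiple of its $\tilde p$. For $\pi_z$ we double the second coordinate. So Lemma 3.5 applies to every $X\in\mathcal K$ and every axis ray.

For a set $P$ lying on a single index, this is all that the proof of Lemma 4.3(1,2) uses. The resulting set $P^\circledast$ has only axis rays, so it belongs to $\mathcal K$. The proof of Proposition 4.4 uses only these instances of the lemma. Therefore $\mathcal K$ is a Kleene algebra.

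In $\mathcal K$ we have $ba=\varnothing$, and $y=R(\pi_y)$ and $z=R(\pi_z)$ both solve $1+axb\le x$. Words of $a^*y$ satisfy $q_1\ge2q_2$, and words of $zb^*$ satisfy $q_2\ge2q_1$. The word $a^\omega b^\omega\in a^*b^*\subseteq(a+b)^*$ satisfies neither condition. We conclude by Proposition 5.1. ∎

The two countermodels also measure what recursion adds to reasoning about regular programs under hypotheses.

**Corollary 5.4 (Three Horn theories).** *In the signature of Kleene algebra, the Horn theory of Kleene–Chomsky algebras lies strictly between that of all Kleene algebras and that of $*$-continuous Kleene algebras.*

*Proof.* The first inclusion is trivial, and (T) shows that it is strict.

Every $*$-continuous Kleene algebra embeds in one that is a complete lattice and whose product preserves all joins [5, 11]. Such an algebra is a Kleene–Chomsky algebra, which gives the second inclusion. For strictness, replace the three $\mu$-terms of (C) by variables, and assume as hypotheses that these variables solve the three recursions. By the proof of Theorem 4.6, the resulting Horn formula holds under $*$-continuity and fails in $\mathcal C$. ∎

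## 6 Related Work

The closest work is that of Leiß [15], Ésik and Leiß [7], and Grathwohl, Henglein and Kozen [10]. The last paper proves that $\mu$-continuous Chomsky algebras have the equational theory of context-free languages. Das and De [6] give a complete non-wellfounded proof system for that theory. Both systems are infinitary. Theorem 4.6 shows that the finitary theories already fall short on subsets of $a^*b^*c^*$. We are not aware of an earlier explicit equation of this kind.

The gap between induction and $*$-continuity has been studied in other settings. Kozen [11] constructed a Kleene algebra that is not $*$-continuous. Kuznetsov separated the two principles in the presence of residuals [13]. For commutativity hypotheses, see [14] and [1].

Nonstandard models have been used to prove independence from restricted induction at least since Shepherdson [18]. The construction nearest to ours in spirit is that of Berardi and Tatsuta [3], who separate cyclic proofs from inductive definitions by controlling the relations definable in a nonstandard model. Our setting has the additional requirement that the model be closed under all context-free recursions.

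Three classical ingredients enter our proofs. Periods with at most two nonzero entries come from Ginsburg and Spanier's work on bounded languages [9]. The formula for $P^\circledast$ is the usual one for commutative regular algebra [5]. Coherence is equality of oriented matroids [4].

## 7 Conclusion and future work

We have shown that Park induction misses an elementary fact about three blocks of letters, and that least fixpoints cannot always be added to a Kleene algebra. Both results rest on one observation: induction controls single steps along a ray, but it determines the direction of the ray at infinity only up to sign patterns.

**Future Work.** We do not know whether finitely many valid equations, added to $\mathsf{KAG}$, prove all valid inclusions between bounded context-free languages. Also, the summands of (C) overlap, and our countermodel exploits this. It would be interesting to find an equally short unprovable equation between unambiguous grammars.

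## References

1. A. Azevedo de Amorim, C. Zhang, M. Gaboardi. Kleene algebra with commutativity conditions is undecidable. *CSL 2025*.
2. H. Bekić. Definable operations in general algebras, and the theory of automata and flowcharts. In *Programming Languages and Their Definition*, LNCS 177, 1984.
3. S. Berardi, M. Tatsuta. Classical system of Martin-Löf's inductive definitions is not equivalent to cyclic proofs. *Logical Methods in Computer Science* 15(3), 2019.
4. A. Björner, M. Las Vergnas, B. Sturmfels, N. White, G. M. Ziegler. *Oriented Matroids*, 2nd edition. Cambridge University Press, 1999.
5. J. H. Conway. *Regular Algebra and Finite Machines*. Chapman and Hall, 1971.
6. A. Das, A. De. A proof theory of (ω-)context-free languages, via non-wellfounded proofs. *IJCAR 2024*.
7. Z. Ésik, H. Leiß. Algebraically complete semirings and Greibach normal form. *Annals of Pure and Applied Logic* 133, 2005. Preliminary version in *CSL 2002*.
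8. S. Ginsburg, H. G. Rice. Two families of languages related to ALGOL. *Journal of the ACM* 9, 1962.
9. S. Ginsburg, E. H. Spanier. Bounded ALGOL-like languages. *Transactions of the AMS* 113, 1964.
10. N. B. B. Grathwohl, F. Henglein, D. Kozen. Infinitary axiomatization of the equational theory of context-free languages. *FICS 2013*.
11. D. Kozen. On Kleene algebras and closed semirings. *MFCS 1990*.
12. D. Kozen. A completeness theorem for Kleene algebras and the algebra of regular events. *Information and Computation* 110, 1994.
13. S. Kuznetsov. \*-continuity vs. induction: divide and conquer. *Advances in Modal Logic* 12, 2018.
14. S. Kuznetsov. On the complexity of reasoning in Kleene algebra with commutativity conditions. *ICTAC 2023*.
15. H. Leiß. Towards Kleene algebra with recursion. *CSL 1991*, LNCS 626, pages 242–256.
16. R. T. Rockafellar. The elementary vectors of a subspace of $\mathbb R^N$. In *Combinatorial Mathematics and Its Applications*, University of North Carolina Press, 1969.
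17. A. Salomaa. Two complete axiom systems for the algebra of regular events. *Journal of the ACM* 13, 1966.
18. J. C. Shepherdson. A non-standard model for a free variable fragment of number theory. *Bulletin de l'Académie Polonaise des Sciences* 12, 1964.

## A Proofs

### A.1 Proof of Lemma 3.5

Write $\delta=(u,\tilde u)$ and $w=h\omega+m$, with $h\in\mathbb Q^3$ and $m\in\mathbb Z^3$. For rational $q\ge0$ put
$$E(q)=\{n\in\mathbb Z\mid (h+q\tilde u)\,\omega+(m+nu)\in X\}.$$
By hypothesis $E(0)\supseteq\mathbb N$, and for $q>0$ the set $E(q)$ is closed under successor. We must prove that $E(q)=\mathbb Z$ for $q>0$. It suffices to show that $E(q)$ is unbounded below.

**Cells.** Consider one of the linear sets of $X$, with base $v$ and rays $(p_i,\tilde p_i)$ for $1\le i\le r$. For $J\subseteq\{1,\dots,r\}$ let
$$K_J=\Big\{\sum_{i\in J}s_i\tilde p_i\;\Big|\;s_i\in\mathbb Q_{>0}\Big\},\qquad N_J=v+\sum_{i\in J}\mathbb Zp_i+\sum_{i\notin J}\mathbb Np_i.$$
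The linear set is the union of the *cells* $K_J\,\omega+N_J$, where $J$ records which rays have an infinite multiplier. With each cell we associate
$$Q_J=\{q\in\mathbb Q\mid h+q\tilde u\in K_J\},\qquad Z_J=\{n\in\mathbb Z\mid m+nu\in N_J\}.$$
Then $E(q)$ is the union of the sets $Z_J$ over all cells of $X$ with $q\in Q_J$.

By Fourier–Motzkin elimination, each $Q_J$ is an interval with rational or infinite endpoints. Hence there are rationals $0=q_0<\dots<q_k$ such that, with $q_{k+1}=\infty$, each $Q_J$ either contains or avoids each open interval $(q_j,q_{j+1})$. In particular, $E$ is constant on these intervals. The lemma follows by applying the next two claims alternately, starting at $q_0$.

**Claim 1.** *If $E(q_j)$ is unbounded above, then $E=\mathbb Z$ on $(q_j,q_{j+1})$.*

Some cell has $q_j\in Q_J$ and $Z_J$ unbounded above. For each positive $n\in Z_J$ choose a representation $m+nu=v+\sum_i n_ip_i$ with $n_i\ge0$ outside $J$. By Dickson's lemma, there are $n<n'$ whose representations satisfy $n_i\le n_i'$ for all $i\notin J$. Subtracting them gives
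$$du=\sum_it_ip_i,\qquad d=n'-n>0,\quad t_i\in\mathbb Z,\quad t_i\ge0\text{ for }i\notin J.$$
By coherence, $\tilde u=\sum_it_i'\tilde p_i$ for rationals $t_i'$ with the same signs as the $t_i$. Let $J'=J\cup\{i\mid t_i>0\}$.

Write $h+q_j\tilde u=\sum_i s_i\tilde p_i$, with $s$ positive on $J$ and zero elsewhere. For small $\varepsilon>0$, the vector $s+\varepsilon t'$ is positive on $J'$ and zero elsewhere. So $q_j+\varepsilon\in Q_{J'}$.

Since $t$ vanishes outside $J'$, the set $N_{J'}\supseteq N_J$ is invariant under adding $\pm du$. Therefore $n+d\mathbb Z\subseteq Z_{J'}\subseteq E(q_j+\varepsilon)$, and this set is unbounded below.

**Claim 2.** *If $j<k$ and $E=\mathbb Z$ on $(q_j,q_{j+1})$, then $E(q_{j+1})=\mathbb Z$.*

Some cell has $(q_j,q_{j+1})\subseteq Q_J$ and $Z_J\ne\varnothing$. Finitely generated cones are closed, so
$$h+q_{j+1}\tilde u=\sum_{i\in J}s_i\tilde p_i$$
for some rationals $s_i\ge0$. Let $J_0=\{i\in J\mid s_i>0\}$, so that $q_{j+1}\in Q_{J_0}$.

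Take $q\in(q_j,q_{j+1})$ and write $h+q\tilde u=\sum_{i\in J}s_i'\tilde p_i$ with all $s_i'>0$. Then
$$(q_{j+1}-q)\,\tilde u=\sum_{i\in J}(s_i-s_i')\,\tilde p_i,$$
and the coefficients indexed by $J\setminus J_0$ are negative. By coherence, after clearing denominators,
$$du=\sum_{i\in J}t_ip_i$$
for integers $d>0$ and $t_i$, where $t_i<0$ on $J\setminus J_0$. Put $t_i=0$ outside $J$.

Choose $n\in Z_J$, say $m+nu=v+\sum_in_ip_i$ with $n_i\ge0$ outside $J$. For every large $\ell\in\mathbb N$,
$$m+(n-\ell d)u=v+\sum_i(n_i-\ell t_i)p_i\in N_{J_0}.$$
So $Z_{J_0}\subseteq E(q_{j+1})$ is unbounded below. ∎

### A.2 Proof of Lemma 4.2

We first show that three periods are linearly dependent exactly when one of them is zero, two of them are proportional, or all three lie on a common two-element set.

These conditions are clearly sufficient. Conversely, suppose that three dependent periods are nonzero and pairwise non-proportional. Rescale them to have coordinate sum $1$. They become three distinct collinear points on the boundary of the triangle with vertices $e_1,e_2,e_3$. The middle point has a zero coordinate and is a proper convex combination of the other two. Hence that coordinate vanishes for all three points.

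For $\lambda\in[1,2]$, define $p^\lambda$ like $\tilde p$, with $\lambda$ in place of $2$. This operation preserves supports, and it acts on all vectors of a given support by the same invertible diagonal map. So the criterion above, which also holds for nonnegative real vectors with at most two nonzero entries, does not depend on $\lambda$. By continuity,
$$\operatorname{sgn}\det(p,p',p'')=\operatorname{sgn}\det(\tilde p,\tilde p',\tilde p'')\tag{2}$$
for all periods $p,p',p''$.

A sublist of a coherent list is coherent, so we may assume that $e_1,e_2,e_3$ occur among the $p_i$. Consider a nonzero dependency of the $p_i$ with minimal support. Its support is contained in $B\cup\{j\}$, where $B$ indexes a basis and $j\notin B$. By Cramer's rule, its coefficients are the signed $3\times3$ minors of these four vectors, up to a common factor. By (2), the corresponding minors of the twisted vectors give a dependency of the $\tilde p_i$ with the same sign pattern.

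Every dependency $t$ is a sum of dependencies of minimal support whose nonzero entries have the same signs as the corresponding entries of $t$ [16]. Replacing each summand as above gives a dependency of the $\tilde p_i$ with the sign pattern of $t$. The converse direction is symmetric. ∎

### A.3 Proof of Lemma 4.3

Let $p$ be a period and let $X,Y\in\mathcal C$. We first prove two implications:
$$\{p\}\oplus X\subseteq X\;\Longrightarrow\;R(p)\oplus X\subseteq X,\tag{3}$$
$$p\ne0\ \text{ and }\ X\subseteq Y\cup(\{p\}\oplus X)\;\Longrightarrow\;X\subseteq R(p)\oplus Y.\tag{4}$$

Implication (3) is Lemma 3.5 for $\delta=(p,\tilde p)$, whose coherence assumption holds by Lemma 4.2.

For (4), take $\delta=(-p,-\tilde p)$. Negating one direction preserves coherence. Suppose that $w\in X$ is not in $R(p)\oplus Y$. Then $w+g\cdot\delta\notin Y$ for all $g\in\mathbb G$. Hence $w+g\cdot\delta\in X$ implies $w+(g+1)\cdot\delta\in X$. By Lemma 3.5, the vector $w-q\omega\tilde p$ belongs to $X\subseteq\mathbb G^3$ for every $q>0$. This is impossible for large $q$.

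**One linear set.** Let $L=\{v\}\oplus B$ lie on $I$, where $B=R(p_1)\oplus\dots\oplus R(p_r)$. Then $B\oplus B=B$, and $v$ is a period. Put
$$L^\circledast=\{0\}\cup(L\oplus R(v)).$$

Item 1 holds because $\{v\}\oplus R(v)\subseteq R(v)$.

For item 2, the inclusion $L\oplus X\subseteq X$ gives $\{v\}\oplus X\subseteq X$. By (3), $L\oplus R(v)\oplus X\subseteq L\oplus X\subseteq X$.

For item 3, we have $v\ne0$. The set $X'=B\oplus X$ satisfies $X'\subseteq(B\oplus Y)\cup(\{v\}\oplus X')$. By (4), $X'\subseteq R(v)\oplus B\oplus Y$. Therefore
$$X\subseteq Y\cup(\{v\}\oplus X')\subseteq L^\circledast\oplus Y.$$

Note that items 1 and 2 imply $L^\circledast\oplus L^\circledast=L^\circledast$.

**Unions.** Put $\varnothing^\circledast=\{0\}$. If $P=L\cup P'$, where $P'$ has fewer linear sets, put $P^\circledast=L^\circledast\oplus P'^\circledast$. Items 1 and 2 follow by induction, since $\oplus$ is commutative.

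For item 3, the case of one linear set gives $X\subseteq L^\circledast\oplus(Y\cup(P'\oplus X))$. So $X''=L^\circledast\oplus X$ satisfies
$$X''\subseteq(L^\circledast\oplus Y)\cup(P'\oplus X'').$$
By induction, $X\subseteq X''\subseteq P^\circledast\oplus Y$. ∎

### A.4 Proof of Proposition 4.4

By Lemma 4.3(1,2), each $A_i^\circledast$ is a monoid containing $A_i$.

Consider a defined product of nonzero words from $A\cup A_1^\circledast\cup A_2^\circledast\cup A_3^\circledast$. The factors with support $\{i\}$ are consecutive, and their product belongs to $A_i^\circledast$. Every other factor belongs to $A$ and has at least two indices in its support. There are two cases.

- One of these other factors contains both $1$ and $3$ in its support. Then it is the only one, and no factor has support $\{2\}$.
- Otherwise there is at most one factor with support $\{1,2\}$ and at most one with support $\{2,3\}$. They occur before and after the factors with support $\{2\}$, respectively.

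In both cases the product belongs to $A^*$. Since $0\in A^*$, we obtain $1\cup AA^*\subseteq A^*$ and $1\cup A^*A\subseteq A^*$.

Now suppose that $AX\subseteq X$. Fix $i$, and let $X'$ be the restriction of $X$ to $\{i,\dots,3\}$. Then $A_i\oplus X'\subseteq X'$, so $A_i^\circledast\oplus X'\subseteq X'$ by Lemma 4.3(2). Consequently
$$A_i^\circledast X=X\cup(A_i^\circledast\oplus X')\subseteq X.$$
Thus left multiplication by each of the five factors of $A^*$ maps $X$ into itself, and $A^*X\subseteq X$. The rule for $XA\subseteq X$ is proved in the same way, restricting $X$ to $\{1,\dots,i\}$. ∎

### A.5 Proof of Theorem 4.5

We use superscripts for the components of tuples and keep subscripts for restrictions.

**Lemma A.1 (Linear systems).** *Let*
$$\Lambda(X)^i=D^i\cup\bigcup_{j=1}^n(P^{ij}\oplus X^j)\qquad(1\le i\le n),$$
*where $D^i,P^{ij}\in\mathcal C$ and all the $P^{ij}$ lie on the same two-element set. Then $\Lambda(X)\subseteq X$ has a least solution $S$ in $\mathcal C$. If no $P^{ij}$ contains $0$, then $X\subseteq\Lambda(X)$ implies $X\subseteq S$ for all $X\in\mathcal C^n$.*

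*Proof.* We use induction on $n$, the case $n=0$ being trivial. Put
$$H(X^2,\dots,X^n)=(P^{11})^\circledast\oplus\Big(D^1\cup\bigcup_{j>1}(P^{1j}\oplus X^j)\Big).$$
By Lemma 4.3(1,2), this is the least $X^1$ that satisfies the first inclusion of the system.

Substituting $H$ for $X^1$ in the other components gives a system $\Lambda'$ of the same form, with coefficients
$$P^{ij}\cup\big(P^{i1}\oplus(P^{11})^\circledast\oplus P^{1j}\big).$$
Let $S'$ be its least solution. By monotonicity, $S=(H(S'),S')$ is the least solution of $\Lambda$.

If no $P^{ij}$ contains $0$, then neither do the new coefficients. Let $X\subseteq\Lambda(X)$ and write $X=(X^1,X')$. Lemma 4.3(3) gives $X^1\subseteq H(X')$, so $X'\subseteq\Lambda'(X')$. By induction $X'\subseteq S'$, and hence $X\subseteq S$. ∎

For a nonempty interval $I\subseteq\{1,2,3\}$, let $\mathcal C_I$ be the subsemiring of sets lying on $I$. We prove both claims of the theorem for every $\mathcal C_I$, by induction on $|I|$.

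**One letter.** Identify words on a single index with elements of $\mathbb G$. The map $X\mapsto X\cap\mathbb N$ is a semiring homomorphism from $\mathcal C_I$ onto the ultimately periodic subsets of $\mathbb N$, that is, onto the unary regular languages.

This map is injective. A linear set without nonzero periods is a singleton in $\mathbb N$. Suppose instead that it has base $v$ and that its periods have greatest common divisor $d>0$. Then it contains an infinite number $q\omega+n$, or a large natural number $n$, exactly when $n\equiv v\pmod d$. So let $D>0$ be any common multiple of these divisors for the linear sets of $X$. For $q>0$, we have $q\omega+n\in X$ if and only if $n+kD\in X$ for all large $k\in\mathbb N$.

Over languages, the least solution of a system with unary regular coefficients is context-free, hence regular [8]. If the system is guarded, then $X\subseteq F(X)$ implies $X\subseteq S$, by induction on the length of words. Both facts transfer to $\mathcal C_I$ along the isomorphism.

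**Several letters.** Let $I=\{l,\dots,r\}$ with $l<r$. Put $I^-=I\setminus\{r\}$ and $I^+=I\setminus\{l\}$, and let $J$ range over the four smaller intervals $I^-,I^+,\{l\},\{r\}$.

Given a system $F$ over $\mathcal C_I$, let $F_J$ be obtained by restricting its coefficients to $J$. Then $F(X)_J=F_J(X_J)$. By induction, $F_J$ has a least solution $S^{(J)}$ in $\mathcal C_J$.

For sets $Z^1,\dots,Z^k$ lying on $I$, writing $\overline Z=Z_{I^-}\cup Z_{I^+}$, we have
$$Z^1\cdots Z^k=\overline{Z^1}\cdots\overline{Z^k}\;\cup\;\bigcup_{t=1}^k\Big(Z^1_l\oplus\dots\oplus Z^{t-1}_l\oplus Z^t\oplus Z^{t+1}_r\oplus\dots\oplus Z^k_r\Big).\tag{5}$$
The inclusion from right to left is clear. Conversely, consider a defined product of words. Either every factor lies on $I^-$ or on $I^+$, or some factor has both $l$ and $r$ in its support. In the second case, all earlier factors lie on $\{l\}$ and all later ones on $\{r\}$.

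Rewrite every monomial of $F$ by (5). Then replace each restriction $X_J$ of an unknown by the corresponding component of the constant $S^{(J)}$. The result is a system $\Lambda$ as in Lemma A.1, whose coefficients $P^{ij}$ lie on $\{l,r\}$. By monotonicity, for every tuple $X$ over $\mathcal C_I$:

- **(i)** if $S^{(J)}\subseteq X_J$ for all four $J$, then $\Lambda(X)\subseteq F(X)$;
- **(ii)** if $X_J\subseteq S^{(J)}$ for all four $J$, then $F(X)\subseteq\Lambda(X)$.

Let $S$ be the least solution of $\Lambda$. It lies on $I$, because $S_I$ is also a solution.

*Every solution $X$ of $F$ contains $S$.* Indeed, $X_J$ solves $F_J$, so $S^{(J)}\subseteq X_J$. By (i), $X$ solves $\Lambda$.

*The tuple $S$ solves $F$.* Fix $J$, and let $T$ be the set of words that lie on $I$ but not on $J$. Since $\mathbb G\setminus\{0\}=1+\mathbb G$, we have
$$T=\bigcup_{i\in I\setminus J}\Big(\{e_i\}\oplus\bigoplus_{i'\in I}R(e_{i'})\Big)\in\mathcal C_I.$$
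Let $X$ be obtained by adding $T$ to every component of $S^{(J)}$. Then $F(X)_J=F_J(S^{(J)})\subseteq S^{(J)}$, and all other words of $F(X)$ belong to $T$. So $X$ solves $F$. By the previous paragraph $S\subseteq X$, whence $S_J\subseteq S^{(J)}$. Now (ii) gives $F(S)\subseteq\Lambda(S)\subseteq S$.

*The guarded case.* If $F$ is guarded, then so is each $F_J$. Moreover, no coefficient $P^{ij}$ of $\Lambda$ contains $0$: each of its terms is a sum in which one summand is a restriction of a coefficient without $0$.

Let $X\subseteq F(X)$. Then $X_J\subseteq F_J(X_J)$, so $X_J\subseteq S^{(J)}$ by induction. By (ii), $X\subseteq\Lambda(X)$, and Lemma A.1 gives $X\subseteq S$. ∎
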